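\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[scale=0.7]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ht}{\widetilde{H}}

\title[A short proof of Holmsen's theorem]{A short proof of Holmsen's
combinatorial colorful Carath\'eodory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmsen extended the colorful Carath\'eodory theorem to a sufficient
condition for an oriented matroid to have a positive circuit that is
independent in a second matroid. We prove his theorem in full by a short
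induction on sets of covectors. The only topological tool is the
Mayer--Vietoris sequence. In particular, the topological representation
of oriented matroids is not needed.
\end{abstract}

\maketitle

\section{Introduction}

If the origin lies in the convex hull of a set in $\mathbb{R}^d$, then by
Carath\'eodory's theorem at most $d+1$ points of the set suffice to show
it. B\'ar\'any \cite{barany} discovered that these points can be drawn
from $d+1$ different sets.

\begin{theorem}[B\'ar\'any]\label{colorful}
Suppose that $P_1,\dots,P_{d+1}\subset\mathbb{R}^d$ satisfy
$0\in\conv P_i$ for all $i$. Then $0\in\conv\{p_1,\dots,p_{d+1}\}$ for
some choice of points $p_i\in P_i$.
\end{theorem}

Arocha et al.\ \cite{very} and Holmsen, Pach and Tverberg \cite{hpt}
showed that it is enough to impose the condition on pairs of color classes.

\begin{theorem}[\cite{very,hpt}]\label{strong}
The conclusion of Theorem \ref{colorful} holds whenever the $P_i$ are
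non-empty and $0\in\conv(P_i\cup P_j)$ for all $i\neq j$.
\end{theorem}

In another direction, Kalai and Meshulam \cite{km} replaced the coloring
in Theorem \ref{colorful} by an arbitrary matroid. Holmsen \cite{holmsen}
did the same for Theorem \ref{strong}, and also replaced the points by an
oriented matroid. This note gives a simpler proof of his result.

\subsection{Matroids and oriented matroids}
Our references are \cite{oxley} for matroids and \cite{om} for oriented
matroids. Ground sets are finite, and loops are allowed. The example to
keep in mind is the oriented matroid of a finite family of real vectors.
Its \emph{positive circuits} are the minimal subfamilies with the origin
in their convex hull, and its \emph{covectors} are the sign patterns that
linear functionals take on the family.

\subsection{Main result}

\begin{theorem}[Holmsen \cite{holmsen}]\label{main}
On a common ground set $V$, consider an oriented matroid $\M$ of rank $r$
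and a matroid $\N$ whose rank function $\rho$ satisfies $\rho(V)>r$.
Suppose that $A$ contains a positive circuit of $\M$ whenever
$A\subset V$ and $\rho(V-A)<r$. Then some positive circuit of $\M$ is
independent in $\N$.
\end{theorem}

Theorem \ref{strong} follows by viewing the points as vectors and calling
a set independent in $\N$ when no color occurs in it twice.

Holmsen's proof adapts that of Kalai and Meshulam. It uses the
Folkman--Lawrence representation theorem \cite{fl}, the Nerve theorem,
Alexander duality, the K\"unneth formula, the connectivity of matroid
complexes, and Meshulam's lemma on colorful simplices \cite{meshulam}.
Blagojevi\'c \cite{blag} and Blagojevi\'c, Karasev and Zsigri \cite{bkz}
have developed this method further. Cho, Lee and Meunier \cite{clm} gave
a short proof of a conic version of Theorem \ref{colorful} for oriented
matroids. It yields a special case of Theorem \ref{main}, and rests on the
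representation theorem and an extension of Meshulam's lemma. Bludov and
Polyanskii \cite{bp} proved constrained versions of Theorem
\ref{colorful} by elementary means, for points in $\mathbb{R}^d$.

Of the six tools in Holmsen's proof we keep only the connectivity of
matroid complexes, and we include its proof. The idea is to study the
complex of those independent sets of $\N$ that contain no positive
circuit of $\M$. Splitting the covectors by their sign at one element at a
time, we show that this complex has non-zero homology in dimension $r-1$,
unless the problem reduces to a smaller ground set. The complex of
\emph{all} independent sets has no homology in that dimension, so the two
complexes differ.

\section{Preliminaries}

The three lemmas of this section are standard, and are proved for
completeness. The new step is Proposition \ref{key}.

\subsection{Simplicial complexes and homology}
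Every simplicial complex $K$ is finite and contains the empty set. We
write $K[W]$ for the complex of faces of $K$ contained in $W$. Using
reduced homology over a fixed field, put
\[
\eta(K)=1+\min\{j : \Ht_j(K)\neq0\}\in\{0,1,\dots,\infty\}.
\]
Thus $\eta(K)\geq d$ means that $\Ht_j(K)=0$ for all $j\leq d-2$. A cone
has $\eta=\infty$, and $\eta(\{\emptyset\})=0$.

\begin{lemma}\label{glue}
Let $K$ and $K'$ be complexes with $\eta(K)\geq d$, $\eta(K')\geq d$ and
$\eta(K\cap K')\geq d-1$, where $d$ is an integer. Then
$\eta(K\cup K')\geq d$, with equality if $\eta(K\cap K')=d-1$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence
\[
\Ht_j(K)\oplus\Ht_j(K')\to\Ht_j(K\cup K')\to\Ht_{j-1}(K\cap K')
\to\Ht_{j-1}(K)\oplus\Ht_{j-1}(K')
\]
is exact. For $j\leq d-2$ its first and third terms vanish, hence so does
the second. For $j=d-1$ its last term vanishes, so $\Ht_{d-1}(K\cup K')$
maps onto $\Ht_{d-2}(K\cap K')$.
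\end{proof}

\subsection{The independence complex of a matroid}
The independent sets of a matroid $\N$ form a complex $Y=Y_\N$.

\begin{lemma}\label{matroid}
If $\N$ has rank function $\rho$, then $\eta(Y[W])\geq\rho(W)$ for every
subset $W$ of the ground set.
\end{lemma}

\begin{proof}
Restricting $\N$, we may take $W$ to be the ground set. We use induction
on $|W|$, and may assume $d=\rho(W)>0$. Choose a non-loop $e$, and let $K$
be the cone $\{I : I\cup\{e\}\in Y\}$. If $e$ is a coloop, then $Y=K$.
Otherwise $\N\setminus e$ has rank $d$ and $\N/e$ has rank $d-1$, and
Lemma \ref{glue} applies because $K\cup Y_{\N\setminus e}=Y$ and
$K\cap Y_{\N\setminus e}=Y_{\N/e}$.
\end{proof}

\subsection{Covectors of an oriented matroid}
For a sign vector $x$, let $x^+$, $x^-$ and $x^0$ be the sets on which it
is positive, negative and zero. The \emph{composition} $x\circ y$ agrees
with $y$ on $x^0$ and with $x$ elsewhere.

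Let $\M$ be an oriented matroid on $V$, and let $\rk$ be the rank
function of its underlying matroid. The covectors of $\M$ are elements of
$\{+,-,0\}^V$ with the following properties
\cite[Sections 3.7 and 4.1]{om}. The first two are part of the axioms. The
other two say how the underlying matroid and the positive circuits are
read off from the covectors.

\begin{enumerate}
\item[(C1)] The zero vector is a covector. If $x$ and $y$ are covectors,
so are $-x$ and $x\circ y$.
\item[(C2)] If $x$ and $y$ are covectors with $x_e=+$ and $y_e=-$, then
there is a covector $z$ with $z_e=0$ such that $z_v=x_v$ whenever
$x_v=y_v$.
\item[(C3)] The flats of the underlying matroid are the zero sets of the
covectors.
\item[(C4)] The positive circuits are the minimal non-empty sets $C$ such
that, for every covector $x$, the set $C$ meets $x^+$ if and only if it
meets $x^-$.
\end{enumerate}

For $W\subset V$, the restriction of $\M$ to $W$ is an oriented matroid
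of rank $\rk(W)$ whose positive circuits are those of $\M$ that lie in $W$.

\subsection{The support complex of an oriented matroid}
Following \cite{holmsen}, let $X=X_\M$ be the complex of subsets of $V$
containing no positive circuit of $\M$. Gordan's alternative describes it
in terms of covectors.

\begin{lemma}\label{gordan}
A set belongs to $X$ if and only if it is contained in $x^+$ for some
covector $x$.
\end{lemma}

\begin{proof}
By (C4), no $x^+$ contains a positive circuit. Conversely, let $C$ be a
minimal set contained in no $x^+$. It is non-empty, and we must show that
it contains a positive circuit. If not, then by (C4) and a change of sign
there is a covector $y$ such that $C$ meets $y^+$ but not $y^-$. By
minimality $C-y^+\subset x^+$ for some covector $x$. But then
$C\subset(y\circ x)^+$, a contradiction.
\end{proof}

\begin{prop}\label{key}
Let $\M$ be an oriented matroid of rank $r$ on $V$, and let $\N$ be a
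matroid on $V$ with rank function $\rho$. Put $X=X_\M$ and $Y=Y_\N$. If
\begin{equation}\label{cond}
\rho(x^+)\geq r-\rk(x^0)\quad\text{for every covector $x$ of $\M$},
\end{equation}
then $\eta(X\cap Y)=r$.
\end{prop}

\begin{proof}
For $S\subset V$ and $\sigma\in\{+,-,0\}^S$, let the \emph{fiber}
$F=F(\sigma)$ be the set of covectors that agree with $\sigma$ on $S$,
and put
\[
K=\bigcup_{x\in F}Y[x^+],\qquad d=r-\rk(\sigma^0).
\]
(For vectors spanning $\mathbb{R}^r$, a non-empty fiber corresponds to a
relatively open cone of functionals, and $d$ is its dimension.) We prove
by induction on $|F|$ that whenever $F\neq\emptyset$,
\begin{equation}\label{claim}
\eta(K)\geq d,\quad\text{with equality if }0\in F.
\end{equation}
The proposition is the case $S=\emptyset$, where $d=r$, $0\in F$, and
$K=X\cap Y$ by Lemma \ref{gordan}. Both parts of the induction use the
following consequence of (C1):
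\begin{equation}\label{move}
\text{if $x\in F$ and $w$ is a covector vanishing on $\sigma^0$, then
$x\circ w\in F$.}
\end{equation}

Suppose that $F=\{x\}$. By (C3) there is a covector $w$ such that $w^0$
is the closure of $\sigma^0$ in the underlying matroid of $\M$. By
\eqref{move} we have $x\circ w=x$. Hence $\sigma^0\subset x^0\subset w^0$,
and so $d=r-\rk(x^0)$. Lemma \ref{matroid} and \eqref{cond} now give
$\eta(K)\geq\rho(x^+)\geq d$. If $x=0$, then $K=\{\emptyset\}$ and
$\eta(K)=0=d$.

Suppose next that two members of $F$ differ at an element $e$, so that
$e\notin S$. The three extensions of $\sigma$ to $S\cup\{e\}$ split $F$
into fibers $F_+,F_-,F_0$, with complexes $K_+,K_-,K_0$ and numbers
$d_+,d_-,d_0$. One of the two members, say $w$, has $w_e\neq0$. The flat
$w^0$ contains $\sigma^0$ but not $e$, so
\[
d_+=d_-=d,\qquad d_0=d-1.
\]
The fiber $F_0$ is non-empty: either the other member vanishes at $e$, or
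(C2) applies to the two of them. For every $x\in F_0$, the covectors
$x\circ w$ and $x\circ(-w)$ lie in $F$ by \eqref{move}, have opposite
non-zero signs at $e$, and are positive on $x^+$. Therefore $F_+$ and
$F_-$ are non-empty as well, and $K_0\subset K_+\cap K_-$. Conversely,
for $x\in F_+$ and $y\in F_-$, (C2) provides $z\in F_0$ with
$x^+\cap y^+\subset z^+$. Consequently
\[
K_+\cap K_-=K_0,\qquad K_+\cup K_-=K.
\]
Each of the three fibers is smaller than $F$. By induction
$\eta(K_\pm)\geq d$ and $\eta(K_0)\geq d-1$. If $0\in F$, then $0\in F_0$,
and so $\eta(K_0)=d-1$. Lemma \ref{glue} gives \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use induction on $|V|$. With $X=X_\M$ and $Y=Y_\N$, the hypothesis
says that $\rho(V)>r$ and that $\rho(V-A)\geq r$ for every $A\in X$.

\begin{enumerate}
\item Suppose that \eqref{cond} holds. By Proposition \ref{key} and Lemma
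\ref{matroid},
\[
\eta(X\cap Y)=r<\rho(V)\leq\eta(Y).
\]
Hence $X\cap Y\neq Y$. So some independent set of $\N$ contains a
positive circuit of $\M$, and this circuit is itself independent.

\item Suppose that some covector $x$ has $\rho(x^+)<r-\rk(x^0)$. Put
$W=x^0$. Then $\rk(W)<r$, so $W\neq V$. Let $A\in X[W]$, and use Lemma
\ref{gordan} to choose a covector $y$ with $A\subset y^+$. The covector
$(-x)\circ y$ is positive on $A\cup x^-$, so this set belongs to $X$. Its
complement $(W-A)\cup x^+$ therefore has rank at least $r$ in $\N$, and
the subadditivity of $\rho$ gives
\[
\rho(W-A)\geq r-\rho(x^+)>\rk(W).
\]
This holds for every $A\in X[W]$, including $A=\emptyset$. Thus the
restrictions of $\M$ and $\N$ to $W$ satisfy the hypothesis of the
theorem, and by induction $W$ contains the required circuit.\qed
\end{enumerate}

\section{Acknowledgments}

Theorem \ref{main} is Holmsen's. The use of $X$, $Y$ and $\eta$ to
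obstruct the inclusion $Y\subset X$ comes from \cite{km,holmsen}. For
Lemma \ref{matroid} see \cite{bjorner}, and for Lemma \ref{gordan} see
\cite[Section 3.4]{om}. Cutting a set of covectors into two halves and
their common wall is a classical device. It appears in the
Edmonds--Mandel proof of the representation theorem \cite{mandel} and in
the work of Bandelt, Chepoi and Knauer \cite{bck}, from which the word
``fiber'' is taken. Inductions of the kind supplied by Lemma \ref{glue}
are familiar from the topological Helly theorem \cite{helly}. What appears
to be new is their direct application to $X\cap Y$ in Proposition
\ref{key}, together with the reduction of Theorem \ref{main} to condition
\eqref{cond}.

\begin{thebibliography}{99}

\bibitem{very} J.~L. Arocha, I.~B\'ar\'any, J.~Bracho, R.~Fabila and
L.~Montejano, \emph{Very colorful theorems}, Discrete Comput. Geom.
\textbf{42} (2009), 142--154.

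\bibitem{bck} H.-J. Bandelt, V.~Chepoi and K.~Knauer, \emph{COMs:
complexes of oriented matroids}, J. Combin. Theory Ser. A \textbf{156}
(2018), 195--237.

\bibitem{barany} I.~B\'ar\'any, \emph{A generalization of
Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{bjorner} A.~Bj\"orner, \emph{The homology and shellability of
matroids and geometric lattices}, in: Matroid Applications, Cambridge
University Press, 1992, 226--283.

\bibitem{om} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and
G.~M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University
Press, 1999.

\bibitem{blag} P.~V.~M. Blagojevi\'c, \emph{Colourful Carath\'eodory's
theorem plus a constraint}, arXiv:2509.01000 (2025).

\bibitem{bkz} P.~V.~M. Blagojevi\'c, R.~N. Karasev and B.~Zsigri,
\emph{Cone and constrained colorful Carath\'eodory theorems},
arXiv:2607.06172 (2026).

\bibitem{bp} M.~Bludov and A.~Polyanskii, \emph{Spanning $k$-trees and
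the colorful Carath\'eodory theorem}, arXiv:2607.01143 (2026).

\bibitem{clm} M.~Cho, S.~Lee and F.~Meunier, \emph{Colorful circuits and
colorful topes in oriented matroids}, arXiv:2509.13718 (2025).

\bibitem{fl} J.~Folkman and J.~Lawrence, \emph{Oriented matroids},
J. Combin. Theory Ser. B \textbf{25} (1978), 199--236.

\bibitem{helly} E.~Helly, \emph{\"Uber Systeme von abgeschlossenen Mengen
mit gemeinschaftlichen Punkten}, Monatsh. Math. Phys. \textbf{37} (1930),
281--302.

\bibitem{holmsen} A.~F. Holmsen, \emph{A combinatorial version of the
colorful Carath\'eodory theorem}, arXiv:1305.3960 (2013). See also
\emph{The intersection of a matroid and an oriented matroid}, Adv. Math.
\textbf{290} (2016), 1--14.

\bibitem{hpt} A.~F. Holmsen, J.~Pach and H.~Tverberg, \emph{Points
surrounding the origin}, Combinatorica \textbf{28} (2008), 633--644.

\bibitem{km} G.~Kalai and R.~Meshulam, \emph{A topological colorful Helly
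theorem}, Adv. Math. \textbf{191} (2005), 305--311.

\bibitem{mandel} A.~Mandel, \emph{Topology of oriented matroids},
Ph.D. thesis, University of Waterloo, 1982.

\bibitem{meshulam} R.~Meshulam, \emph{The clique complex and hypergraph
matching}, Combinatorica \textbf{21} (2001), 89--94.

\bibitem{oxley} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford
University Press, 2011.

\end{thebibliography}

\end{document}
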